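# Deformations of the sheaf of holomorphic functions: a conjecture of Kashiwara and Schapira

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara and Schapira conjectured that every flat and complete formal deformation of the structure sheaf of a complex manifold is locally a bidifferential star product. We show that this is false. We then prove that a noncommutative deformation can fail the conjecture only through the action of the scalars: on a connected manifold, every noncommutative deformation of the sheaf of rings $\mathcal O_X$ is a DQ-algebra for exactly one action of $\mathbb C$. The main tool is a splitting theorem for square-zero extensions of $\mathcal O_X$.

## Introduction

A deformation of a sheaf of functions can be defined by a formula or by its abstract properties. On smooth algebraic varieties the two definitions agree. This article compares them on complex manifolds.

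**Overview and organization of the paper.** Let $X$ be a complex manifold. Following [KS, §2.2], a *star product* is an associative $\mathbb C[[\hbar]]$-bilinear product on $\mathcal O_X[[\hbar]]$ of the form
$$f\star g=fg+\sum_{j\ge1}\hbar^jP_j(f,g),$$
where the $P_j$ are holomorphic bidifferential operators with $P_j(1,f)=P_j(f,1)=0$. A *DQ-algebra* is a sheaf of $\mathbb C[[\hbar]]$-algebras locally isomorphic to such a star algebra.

A DQ-algebra $\mathcal A$ has no $\hbar$-torsion, is $\hbar$-complete, and satisfies $\mathcal A/\hbar\mathcal A\simeq\mathcal O_X$ as a $\mathbb C$-algebra. Kashiwara and Schapira conjectured in [KS, Remark 2.2.7] that these three properties characterize DQ-algebras. Several results point in that direction.

1. Morphisms of $\mathbb C[[\hbar]]$-algebras between star algebras are automatically given by differential operators [KS, §2.2].
2. Yekutieli proved the analogue of the conjecture for smooth algebraic varieties [Y1, Theorem 0.1]. The analytic case is recorded as an open problem in the introduction of [Y2].
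3. Derivations of rings of holomorphic functions can be described without assuming linearity or continuity [Be, BS].

The difficulty in the analytic case is that an abstract deformation has no topology, so one cannot substitute lifts of the coordinates into a power series.

Section 1 disproves the conjecture and reduces its corrected form to a statement about square-zero extensions. Section 2 proves that statement.

**Changing the scalars.** A nonzero derivation $\delta$ of the field $\mathbb C$ gives a ring homomorphism $\gamma=\exp(\hbar\delta)\colon\mathbb C\to\mathbb C[[\hbar]]$. Letting $\mathbb C$ act on a DQ-algebra through $\gamma$ preserves the three properties above, as well as the Poisson bracket.

**Theorem 1** (Theorem 1.3). *If $\dim X>0$, the twist of any DQ-algebra by $\gamma$ is not a DQ-algebra on any nonempty open set. On $X=\mathbb C$ there is also a commutative counterexample that no change of scalars turns into a DQ-algebra.*

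**The structure theorem.** Our main result says that there are no other obstructions in the noncommutative case. Its hypotheses involve no topology and no $\mathbb C$-algebra structure.

**Theorem 2** (Theorem 1.2). *Let $X$ be connected. Every noncommutative deformation of the sheaf of rings $\mathcal O_X$ is a DQ-algebra for a unique action of $\mathbb C$.*

The Poisson bracket may be degenerate, may have zeros, and may first appear at a higher order in $\hbar$. When the first-order bracket is generically symplectic, we obtain a complete list of the counterexamples to the conjecture (Corollary 1.4). We do not settle the corrected conjecture for commutative deformations in dimension at least two; see §1.5.

**Square-zero extensions.** Gerstenhaber's obstruction calculus [Ge] turns each step of the $\hbar$-adic tower into a commutative square-zero extension of $\mathcal O_X$. Noncommutativity forces the Hamiltonian vector fields to lift to this extension.

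**Theorem 3** (Theorem 2.1). *A square-zero extension of the sheaf of rings $\mathcal O_X$ by $\mathcal O_X$ is locally split if, near each point outside a nowhere dense analytic set, two coordinate vector fields lift to it.*

The two vector fields give Taylor expansions in the extension. We show that power series with coefficients $0$ and $1$ have canonical lifts, and we evaluate them at $1/2$ to lift the real numbers. The presentation of $\mathbb R$ as a quotient of a ring of integral power series comes from Harbater [Ha] and Clausen–Scholze [CS, Lectures VI–VII].

**The appendix.** Appendix A contains three lemmas on derivations that are not assumed to be linear. Lemma A.2 is a sheaf version of results in [Be, BS]. Its proof compares algebraic and analytic structures through first-order Taylor expansions, a device also used for split square-zero extensions in [Po, §1.5].

**Conventions.** Manifolds have positive dimension, and $\mathcal O=\mathcal O_X$. A *derivation* is an additive map, or an additive morphism of sheaves, satisfying the Leibniz rule. Vector fields and polydifferential operators are holomorphic and $\mathbb C$-linear in each argument. A polydifferential operator is *normalized* if it vanishes whenever one argument is constant. We use the axiom of choice.

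## 1. Deformations of the structure sheaf

### 1.1. Statements of the main results

**Definition 1.1.** A *deformation* of $\mathcal O_X$ is a sheaf $\mathcal A$ of associative unital rings, with a central global section $\hbar$ and a morphism $\sigma\colon\mathcal A\to\mathcal O_X$, such that:

- multiplication by $\hbar$ is injective;
- $\sigma$ induces an isomorphism $\mathcal A/\hbar\mathcal A\simeq\mathcal O_X$;
- the map $\mathcal A\to\varprojlim\mathcal A/\hbar^N\mathcal A$ is an isomorphism.

Isomorphisms of deformations must preserve $\hbar$ and $\sigma$. A *system of scalars* is a ring homomorphism $\iota\colon\mathbb C\to\Gamma(X,\mathcal A)$, with image central in $\mathcal A$, such that $\sigma\iota(c)=c$. It makes $\mathcal A$ a $\mathbb C[[\hbar]]$-algebra. We call $\iota$ *differential* if this algebra is a DQ-algebra.

The objects of the conjecture are exactly the pairs $(\mathcal A,\iota)$. An isomorphism of $\mathbb C[[\hbar]]$-algebras between two such pairs automatically preserves $\sigma$. Indeed, a $\mathbb C$-algebra automorphism of the sheaf $\mathcal O$ preserves the maximal ideals of the stalks, hence the values of functions, so it is the identity.

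**Theorem 1.2.** *Let $X$ be connected and let $\mathcal A$ be a noncommutative deformation of $\mathcal O_X$. Then $\mathcal A$ has exactly one differential system of scalars.*

Let $\Gamma$ be the set of ring homomorphisms $\gamma\colon\mathbb C\to\mathbb C[[\hbar]]$ with $\gamma(c)\equiv c \bmod\hbar$. If $\iota$ is a system of scalars, so is $\iota\gamma$.

**Theorem 1.3.**

1. *The set $\Gamma$ contains elements other than the inclusion. For any such $\gamma$ and any DQ-algebra $(\mathcal A,\iota)$, the pair $(\mathcal A,\iota\gamma)$ is not a DQ-algebra on any nonempty open set.*
2. *On $X=\mathbb C$ there is a commutative deformation that has a system of scalars, but has no differential one on any neighborhood of $0$.*

We first record what Theorem 1.2 gives. Recall that the first-order bracket of $\mathcal A$ is $\{\sigma a,\sigma b\}=\sigma(\hbar^{-1}[a,b])$.

**Corollary 1.4.** *Let $X$ be connected.*

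1. *Forgetting the scalars is an equivalence from the groupoid of noncommutative DQ-algebras to the groupoid of noncommutative deformations.*
2. *Fix a Poisson bracket that is nondegenerate at some point. The isomorphism classes of pairs $(\mathcal A,\iota')$ with this first-order bracket correspond bijectively to the pairs consisting of an isomorphism class of DQ-algebras $(\mathcal A,\iota)$ with this bracket and an element $\gamma\in\Gamma$. The correspondence is $\iota'=\iota\gamma$.*

*Proof.* An isomorphism of deformations carries a differential system of scalars to a differential one. So (1) follows from Theorem 1.2.

For (2), let $\iota$ be the differential system of $\mathcal A$ and let $a$ be a central global section. Then $\sigma(a)$ has zero bracket with every function, so it is a constant $c$. Thus $a-\iota(c)=\hbar a'$ with $a'$ central. Iterating, we see that the central global sections form the ring $\iota(\mathbb C[[\hbar]])\simeq\mathbb C[[\hbar]]$. Hence $\iota'=\iota\gamma$ for a unique $\gamma\in\Gamma$, and (1) finishes the proof. ∎

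### 1.2. Star algebras of finite order

Let $U$ be a coordinate polydisc. We write $d$ for the Hochschild differential, so that $d\psi(f,g)=f\psi(g)-\psi(fg)+\psi(f)g$. We use the following standard form of the Hochschild–Kostant–Rosenberg theorem; see [Ko, §4.6].

**Proposition 1.5.** *A normalized polydifferential Hochschild cocycle on $U$ whose total antisymmetrization vanishes is the coboundary of a normalized polydifferential operator on $U$.*

No shrinking of $U$ is needed. The complex in question is the tensor product of $\mathcal O(U)$ with the reduced cobar complex of the coalgebra $\mathbb C[\partial_1,\dots,\partial_n]$, whose cohomology is the exterior algebra.

A *star algebra of order $N$* is $\mathcal O[\hbar]/(\hbar^N)$ with an associative product $\sum_{j<N}\hbar^jP_j$. Here $P_0$ is the usual product and the other $P_j$ are normalized bidifferential operators.

**Lemma 1.6.** *Consider star algebras of order $N$ on $U$.*

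1. *An isomorphism of sheaves of rings between two of them that fixes $\hbar$ and is the identity modulo $\hbar$ has the form $\mathrm{id}+\sum_{j\ge1}\hbar^j\varphi_j$, with $\varphi_j$ normalized differential operators.*
2. *A derivation of one of them that kills $\hbar$ has the form $\sum_{j\geq 0}\hbar^j\theta_j$, with $\theta_j$ normalized differential operators and $\theta_0$ a vector field.*

*Proof.* A priori the $\varphi_j$ are additive endomorphisms of the sheaf $\mathcal O$. Suppose the claim holds for indices less than $j$. The coefficient of $\hbar^j$ in the multiplicativity relation expresses $d\varphi_j$ as a normalized bidifferential operator. Being a coboundary of an additive cochain, this operator is a symmetric cocycle. By Proposition 1.5 it equals $d\psi$ for a normalized differential operator $\psi$. Then $\varphi_j-\psi$ is a derivation of $\mathcal O$, hence a vector field by Lemma A.2.

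The same induction, applied to the Leibniz rule and starting at $j=0$, proves (2). ∎

**Corollary 1.7.** *A deformation has at most one differential system of scalars.*

*Proof.* Given two such systems, the identity of $\mathcal A$ is locally an isomorphism of deformations between two star algebras. By Lemma 1.6 it is $\mathbb C$-linear modulo every power of $\hbar$. ∎

### 1.3. Reduction to the case of square-zero extensions

**Definition 1.8.** A *square-zero extension* on $X$ is a sheaf $E$ of commutative rings, with a global section $\varepsilon$ and a surjective morphism of sheaves of rings $E\to\mathcal O$, $a\mapsto\bar a$, whose kernel equals both $\varepsilon E$ and the annihilator of $\varepsilon$. It therefore gives an exact sequence
$$0\to\mathcal O\xrightarrow{\ \varepsilon\ }E\to\mathcal O\to0 .$$
A *splitting* is a morphism of sheaves of rings $\mathcal O\to E$ that is a section of this map. A vector field *lifts* to $E$ if it is induced by a derivation of $E$ killing $\varepsilon$.

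Let $\mathcal A$ be a deformation and put $\mathcal A_N=\mathcal A/\hbar^N\mathcal A$. All identifications below preserve $\hbar$ and $\sigma$.

**Proposition 1.9.** *Suppose $\mathcal A_N|_U$ is identified with a star algebra of order $N$ on a polydisc $U$. There is a square-zero extension $E$ on $U$ with the following properties.*

1. *If $E$ splits on $U$, the identification extends to an identification of $\mathcal A_{N+1}|_U$ with a star algebra of order $N+1$.*
2. *Let $V\subset U$ be a polydisc and $\theta$ a derivation of $\mathcal A|_V$ killing $\hbar$. The vector field induced by $\theta$ lifts to $E|_V$.*

*Proof.* Let $P_0,\dots,P_{N-1}$ be the operators of the given star algebra. Let $E\subset\mathcal A_{N+1}|_U$ be the preimage of $\mathcal O\subset\mathcal O[\hbar]/(\hbar^N)$, and put $\varepsilon=\hbar^N$. As an abelian sheaf, $E$ is an extension of $\mathcal O$ by $\varepsilon\mathcal O$.

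For $j\ge1$ and $g\in\mathcal O$, write $\hbar^jg$ for $\hbar^j\tilde g\in\mathcal A_{N+1}$, where $\tilde g\in E$ is a local lift of $g$. This does not depend on the lift.

*Step 1: the ring structure.* Given a normalized bidifferential operator $P_N$, define a product $\circ$ on $E$ by
$$ab=a\circ b+\sum_{j=1}^N\hbar^jP_j(\bar a,\bar b).\tag{1.1}$$
It is biadditive and unital, it lifts the product of $\mathcal O$, and $(\varepsilon g)\circ a=a\circ(\varepsilon g)=\varepsilon g\bar a$. Multiplying (1.1) by $\hbar^j$ gives $(\hbar^jg)b=\sum_{l\ge0}\hbar^{j+l}P_l(g,\bar b)$, and similarly on the other side.

Expand $(ab)c=a(bc)$ using these rules. The terms of orders $1,\dots,N-1$ cancel by associativity of the star algebra. What remains is
$$(a\circ b)\circ c-a\circ(b\circ c)=\varepsilon\,(dP_N-\omega)(\bar a,\bar b,\bar c),$$
where
$$\omega(f,g,h)=\sum_{j=1}^{N-1}\big(P_{N-j}(P_j(f,g),h)-P_{N-j}(f,P_j(g,h))\big).$$

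Take $P_N=0$ for a moment. The pentagon identity for associators shows that the normalized operator $\omega$ is a cocycle. The total antisymmetrization of an associator is the Jacobiator of the commutator. Here the Jacobiator vanishes, because $\circ$-commutators lie in $\varepsilon\mathcal O$, which is central. By Proposition 1.5 we can choose $P_N$ with $dP_N=\omega$. Then $\circ$ is associative.

Now $a\circ b-b\circ a=\varepsilon w(\bar a,\bar b)$ for a skew biderivation $w$ of $\mathcal O$. By Lemma A.2, $w$ is a bivector field, and $dw=0$. Replacing $P_N$ by $P_N+w/2$ makes $\circ$ commutative and keeps it associative. So $(E,\circ)$ is a square-zero extension.

*Step 2: splittings.* If $s$ is a splitting, the map $\sum\hbar^jg_j\mapsto\sum\hbar^js(g_j)$ is a bijection $\mathcal O[\hbar]/(\hbar^{N+1})\to\mathcal A_{N+1}|_U$. By (1.1) it is multiplicative for the product $\sum_{j\le N}\hbar^jP_j$. This proves (1).

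*Step 3: derivations.* By Lemma 1.6, $\theta$ acts on $\mathcal A_N|_V$ as $\sum_{j<N}\hbar^j\theta_j$. Given a normalized differential operator $\theta_N$, define $\theta'\colon E\to E$ on $V$ by
$$\theta(a)=\theta'(a)+\sum_{j=1}^N\hbar^j\theta_j(\bar a).$$
It kills $\varepsilon$ and induces $\theta_0$. Expanding the Leibniz rule for $\theta$ gives
$$\theta'(a\circ b)-\theta'(a)\circ b-a\circ\theta'(b)=\varepsilon\,(d\theta_N+\kappa)(\bar a,\bar b),$$
where
$$\kappa(f,g)=\sum_{j=1}^N\big(P_j(\theta_{N-j}f,g)+P_j(f,\theta_{N-j}g)-\theta_{N-j}P_j(f,g)\big).$$
The left side is a Hochschild coboundary for the commutative ring $E$. So $\kappa$ is a normalized symmetric cocycle. Choosing $\theta_N$ with $d\theta_N=-\kappa$ makes $\theta'$ a derivation. ∎

We can now deduce the main theorem from Theorem 2.1.

*Proof of Theorem 1.2.* Since $\mathcal A$ is noncommutative and $\hbar$-separated, there is a largest $m$ such that all commutators of local sections lie in $\hbar^m\mathcal A$. The formula
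$$\{\sigma a,\sigma b\}_m=\sigma(\hbar^{-m}[a,b])$$
defines a nonzero biderivation of $\mathcal O$ satisfying the Jacobi identity. By Lemma A.2 it is a holomorphic Poisson structure. Its zero set $Z$ is a nowhere dense analytic set, because $X$ is connected. Each Hamiltonian field $H_f=\{f,-\}_m$ is locally induced by a derivation of $\mathcal A$ killing $\hbar$, namely $\hbar^{-m}[\tilde f,-]$ for a lift $\tilde f$ of $f$.

Near $p\notin Z$, choose $f$ with $H_f(p)\ne0$ and solve $H_fg=1$. The fields $H_f$ and $H_g$ commute and are independent at $p$. They are therefore two coordinate vector fields of a chart at $p$.

Let $U\subset X$ be any coordinate polydisc. The map $\sigma$ identifies $\mathcal A_1|_U$ with the star algebra of order $1$. Suppose we have an identification at order $N$. By Proposition 1.9(2), the resulting extension $E$ satisfies the hypothesis of Theorem 2.1, so it splits on $U$. By Proposition 1.9(1), the identification extends to order $N+1$.

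In the limit, $\mathcal A|_U$ is isomorphic to a star algebra, so it has a differential system of scalars. By Corollary 1.7 these local systems glue, and the result is unique. ∎

**Remark 1.10.** The proof also applies to a commutative deformation with a nonzero Poisson bracket for which $\hbar$ is a Casimir: use that bracket in place of the commutator. One can then take $P_j=0$ for all $j\geq1$. So the deformation is locally $\mathcal O[[\hbar]]$, and by Lemma A.2 its bracket is a formal series of bivector fields.

### 1.4. The counterexamples

*Proof of Theorem 1.3.* (1) Since $\mathbb C$ is transcendental over $\mathbb Q$, it has a nonzero derivation $\delta$. Then $\gamma(c)=\sum_k\hbar^k\delta^k(c)/k!$ is an element of $\Gamma$ other than the inclusion. For any such element, $\iota\gamma$ and $\iota$ differ on every nonempty open set. By Corollary 1.7, $\iota\gamma$ is not differential there.

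(2) Let $\mathcal M=\mathcal O[1/z]$ be the sheaf of meromorphic functions on $\mathbb C$ with poles only at $0$. Its stalk $K$ at $0$ is a field. As $e^z$ is transcendental over $\mathbb C(z)$, there is a $\mathbb C(z)$-linear derivation $D$ of $K$ with $D(e^z)=1/z$. Extend $D$ coefficientwise to $K[[\hbar]]$, where $\exp(\hbar D)$ is an automorphism.

Define a subsheaf of $\mathbb C[[\hbar]]$-algebras $\mathcal A\subset\mathcal M[[\hbar]]$ by imposing, on open sets containing $0$, the condition
$$\exp(\hbar D)(a)\in\mathcal O_0[[\hbar]],$$
where we take the germ at $0$ of each coefficient of $a$.

We have $\hbar^N\mathcal A=\mathcal A\cap\hbar^N\mathcal M[[\hbar]]$. Any solution of the condition modulo $\hbar^N$ extends to a full solution: choose each new coefficient to be a polynomial in $1/z$ that cancels the new polar part. Hence $\mathcal A_N$ is the subsheaf of $\mathcal M[\hbar]/(\hbar^N)$ defined by the truncated condition. It follows that $\mathcal A_1=\mathcal O$ and that $\mathcal A$ is a deformation.

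Suppose $\mathcal A$ were isomorphic to a star algebra near $0$. Its operator $P_1$ would be a symmetric cocycle, hence equal to $d\psi$. Then $f\mapsto f-\hbar\psi(f)$ would split $\mathcal A_2\to\mathcal O$ near $0$.

Inside $\mathcal M[\hbar]/(\hbar^2)$, a splitting has the form $f\mapsto f+\hbar\theta(f)$. Here $\theta\colon\mathcal O\to\mathcal M$ is a derivation, and $\theta(f)+D(f)$ is holomorphic at $0$. Taking $f=z$ shows that $v=\theta(z)$ is holomorphic. By Lemma A.2, $\theta=v\partial_z$ away from $0$, so $\theta(e^z)=ve^z$. But $ve^z+1/z$ is not holomorphic at $0$, a contradiction. ∎

### 1.5. A question

Theorem 1.3(2) shows that noncommutativity cannot simply be dropped from Theorem 1.2. That example is concentrated at one point. By the argument of §2.1, an extension in higher dimension cannot fail to be locally split only along a nowhere dense analytic set.

**Question 1.11.** If $\dim X\ge2$, is every square-zero extension on $X$ locally split?

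By Proposition 1.9, a positive answer would extend Theorem 1.2 to all deformations in dimension at least two. We do not know the answer.

## 2. Square-zero extensions

This section proves the following result.

**Theorem 2.1.** *Let $E$ be a square-zero extension on $X$, and let $Z\subset X$ be a nowhere dense closed analytic subset. Suppose that each point of $X\setminus Z$ has a coordinate neighborhood on which two of the coordinate vector fields lift to $E$. Then $E$ splits on every Stein open subset of $X$.*

It follows from a local statement.

**Proposition 2.2.** *If two coordinate vector fields lift to $E$ near a point, then $E$ splits near that point.*

We will repeatedly use that $E(U)\to\mathcal O(U)$ is surjective for $U$ Stein, since $H^1(U,\mathcal O)=0$. The field $\mathbb Q(i)$ lifts uniquely to $E$, and every derivation kills this lift.

### 2.1. Reduction to the local statement

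*Proof of Theorem 2.1, assuming Proposition 2.2.* Two splittings differ by $\varepsilon$ times a derivation of $\mathcal O$, that is, by a vector field (Lemma A.2). So if local splittings exist, they form a torsor under the tangent sheaf, and this torsor is trivial on Stein open sets. We may therefore assume that $X$ is a polydisc with coordinates $z_i$. Choose lifts $\hat z_i\in E(X)$.

Locally on $X\setminus Z$ there is a unique splitting with $s(z_i)=\hat z_i$. These glue to a splitting $s$ on $X\setminus Z$. For $a\in E(U)$, define $h_a\in\mathcal O(U\setminus Z)$ by
$$a-s(\bar a)=\varepsilon h_a .$$
Then $h_a$ is additive in $a$, and $h_{ab}=\bar ah_b+h_a\bar b$ and $h_{\varepsilon g}=g$. It suffices to extend every $h_a$ holomorphically to $U$, for then $\bar a\mapsto a-\varepsilon h_a$ is a splitting.

Let $j$ be the inclusion of $X\setminus Z$. The map $\bar a\mapsto[h_a]$ is a derivation $\mathcal O\to j_*\mathcal O/\mathcal O$ that kills the $z_i$. Our hypothesis forces $\dim X\ge2$. By Lemma A.3 this derivation vanishes near every point at which $Z$ is a smooth hypersurface. The remaining points of $Z$ form an analytic set of codimension at least two, across which $h_a$ extends by Riemann's second extension theorem. ∎

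The rest of the section proves Proposition 2.2.

### 2.2. Taylor expansions

**Lemma 2.3.** *Consider either the sections over a polydisc or the stalks at a point. Let $\ell_1,\dots,\ell_r\in E$ be such that $\bar\ell_1,\dots,\bar\ell_r$ is a regular sequence. If $\varepsilon g\in(\ell_1,\dots,\ell_r)$, then $g\in(\bar\ell_1,\dots,\bar\ell_r)$.*

*Proof.* Write $\varepsilon g=\sum\ell_ia_i$. Since $\sum\bar\ell_i\bar a_i=0$, exactness of the Koszul complex gives $a_i=\sum_k c_{ik}\ell_k+\varepsilon h_i$ with $(c_{ik})$ antisymmetric. Then $g=\sum\bar\ell_ih_i$. ∎

A lift of a vector field can be multiplied by any section of $E$. After rescaling the coordinates, we may therefore work on
$$\Omega=\Delta\times\Delta\times T,$$
with coordinates $(x,y,t)$ for which $\partial_x$ and $\partial_y$ lift. Here $\Delta$ is the unit disc and $T$ is a polydisc or a point. Put $\mathcal E=E(\Omega)$.

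Choose lifts of the coordinates and of the two vector fields, and denote them by the same letters. We can modify a derivation of $E$ by $a\mapsto\varepsilon v(\bar a)$ for any vector field $v$. So we can arrange that $\partial_x$ and $\partial_y$ take their usual values on the lifted coordinates. Their commutator has the form $a\mapsto\varepsilon v(\bar a)$, for a derivation $v$ killing the coordinates. By Lemma A.2 it is zero.

Let
$$B=\{a\in\mathcal E:\partial_xa=\partial_ya=0\}.$$
If $a$ lifts a function of $t$, then $\partial_xa=\varepsilon h_1$ and $\partial_ya=\varepsilon h_2$ with $\partial_yh_1=\partial_xh_2$. By the Poincaré lemma we can correct $a$ to an element of $B$. Thus $B$ is an extension of $\mathcal O(T)$ by $\varepsilon\mathcal O(T)$.

For rational $q\in\Delta$ we have
$$\mathcal E=B\oplus(x,y-q)\mathcal E .$$
The sum is all of $\mathcal E$ by the corresponding decomposition of $\mathcal O(\Omega)$, applied first modulo $\varepsilon$ and then to $\varepsilon\mathcal O(\Omega)$. It is direct by Lemma 2.3. Let $\mathrm{ev}_q\colon\mathcal E\to B$ be the projection, which is a ring homomorphism.

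Define the Taylor series of $a\in\mathcal E$ by
$$\sum_{j,k}a_{jk}x^jy^k\in B[[x,y]],\qquad a_{jk}=\frac{\mathrm{ev}_0(\partial_x^j\partial_y^ka)}{j!\,k!}.$$
This is a homomorphism of $B$-algebras that fixes $x,y$ and commutes with $\partial_x,\partial_y$. It gives the usual expansion modulo $\varepsilon$ and on $\varepsilon\mathcal O(\Omega)$. So it is injective, and we regard $\mathcal E$ as a subring of $B[[x,y]]$.

Call a family $(h_\alpha)$ in $\mathcal O(T)$, indexed by $\mathbb N$ or $\mathbb N^2$, *subexponential* if $\|h_\alpha\|_K=O(\rho^{|\alpha|})$ for every compact $K\subset T$ and every $\rho>1$. Here $\|\cdot\|_K$ is the supremum norm. We note three facts.

- **(a)** A series $\varepsilon\sum h_{jk}x^jy^k$ lies in $\mathcal E$ if and only if $(h_{jk})$ is subexponential. This is Cauchy's estimate.
- **(b)** If the series of $a\in\mathcal E$ is divisible by $x$, then $a\in x\mathcal E$. Indeed, $a=xc+\varepsilon h$ for some $c\in\mathcal E$, and $h$ must be divisible by $x$.
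- **(c)** A function independent of $y$ has a lift in $\mathcal E\cap B[[x]]$. Indeed, any lift satisfies $\partial_ya=\varepsilon h$, and we subtract $\varepsilon$ times a primitive of $h$. The same holds with $x$ and $y$ exchanged.

All our estimates come from the next lemma.

**Lemma 2.4.** *Let $a,a'\in\mathcal E$ satisfy $a_{jj}-a'_{jj}=\varepsilon h_j$ for all $j$. Then $(h_j)$ is subexponential.*

*Proof.* We may assume $a'=0$. Put $L=x\partial_x-y\partial_y$. The diagonal coefficients of $\bar a$ vanish, so $\bar a=L\bar c$ for the holomorphic function
$$\bar c=\sum_{j\ne k}\frac{\bar a_{jk}}{j-k}\,x^jy^k .$$
Lift it to $c\in\mathcal E$. Then $a-Lc=\varepsilon g$ with $g\in\mathcal O(\Omega)$. The diagonal coefficients of $Lc$ vanish, so $h_j=g_{jj}$. ∎

### 2.3. Series with integer coefficients

A series $F\in\mathbb Z[[x,y]]$ is an element of $B[[x,y]]$. If it converges on $\Delta^2$, every lift of the corresponding function has the form $F+\varepsilon\sum b_{jk}x^jy^k$. By (a), $F$ itself lies in $\mathcal E$ exactly when $(b_{jk})$ is subexponential.

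**Lemma 2.5.** *Let $(m_j)$ be a sequence of integers of polynomial growth. Then $\sum m_jx^j$ and $\sum m_jy^j$ lie in $\mathcal E$.*

*Proof.* By symmetry it is enough to treat the series in $x$. Note that $1-x$ and $1-y$ are units of $\mathcal E$.

*Step 1: bounded sequences.* By additivity we may assume $m_j\in\{0,1\}$. By (c) there are lifts
$$u=\sum(m_j+\varepsilon b_j)x^j,\qquad v=\sum(m_j+\varepsilon b'_j)y^j .$$
The diagonal coefficients of $uv$, $u/(1-y)$ and $v/(1-x)$ are respectively
$$m_j+\varepsilon m_j(b_j+b'_j),\qquad m_j+\varepsilon b_j,\qquad m_j+\varepsilon b'_j .$$
By Lemma 2.4, the sequences $b_j-b'_j$ and $m_j(b_j+b'_j)-b_j$ are subexponential. Hence so is $(2m_j-1)b_j=\pm b_j$.

*Step 2: linear growth.* Suppose $|m_j|\le C(j+1)$, and choose $u$ as above. If $(b_j)$ is not subexponential, there are $K$, $\rho>1$ and $j_1<j_2<\cdots$ with $\|b_{j_i}\|_K\ge\rho^{j_i}$. Passing to a subsequence, assume $j_{i+1}+1\ge2(j_i+1)$. Then
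$$|m_{j_{i+1}}-m_{j_i}|\le3C(j_{i+1}-j_i).$$
So there is a bounded sequence of integers $(g_k)$ with $\sum_{k\le j_i}g_k=m_{j_i}$ for all $i$.

By Step 1, the series $g=\sum g_kx^k$ and $e=\sum_iy^{j_i}$ lie in $\mathcal E$. The diagonal coefficients of $ue$ and $ge/(1-x)$ differ by $\varepsilon b_j$ when $j$ is one of the $j_i$, and agree otherwise. This contradicts Lemma 2.4.

*Step 3: polynomial growth.* Write $m_j=(j+1)m'_j+r_j$ with $0\le r_j\le j$. Then
$$\sum m_jx^j=\partial_x\Big(x\sum m'_jx^j\Big)+\sum r_jx^j .$$
We conclude by induction on the degree of growth. ∎

**Lemma 2.6.** *Every series $F=\sum\eta_{jk}x^jy^k$ with $\eta_{jk}\in\{0,1\}$ lies in $\mathcal E$.*

*Proof.* Choose a lift $a=F+\varepsilon\sum b_{jk}x^jy^k$. Let $s=(s_l)$ be a sequence of signs. By Lemma 2.5, $\sum s_ly^l\in\mathcal E$. The diagonal coefficients of $a\sum s_ly^l$ are $m_j+\varepsilon h_j(s)$, where
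$$m_j=\sum_{k\le j}\eta_{jk}s_{j-k},\qquad h_j(s)=\sum_{k\le j}b_{jk}s_{j-k}.$$
As $|m_j|\le j+1$, the series $(\sum m_jx^j)/(1-y)$ lies in $\mathcal E$, and its diagonal coefficients are the $m_j$. By Lemma 2.4, $(h_j(s))$ is subexponential for every $s$.

Fix a compact $K\subset T$ and put $M_j=\max_{k\le j}\|b_{jk}\|_K$. Choose the signs independently and uniformly at random. If $k$ attains the maximum, changing the sign $s_{j-k}$ changes $h_j(s)$ by $\pm2b_{jk}$. Therefore $\|h_j(s)\|_K\ge M_j$ with probability at least $1/2$.

Suppose $M_j\ge\rho^j$ for some $\rho>1$ and infinitely many $j$. By the reverse Fatou lemma, with probability at least $1/2$ we would have $\|h_j(s)\|_K\ge\rho^j$ for infinitely many $j$. This is impossible, so $M_j=O(\rho^j)$ for every $\rho>1$.

Exchanging $x$ and $y$ gives the corresponding bound for $j\le k$. Thus $(b_{jk})$ is subexponential. ∎

### 2.4. Construction of the scalars

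**Lemma 2.7.** *There is a ring homomorphism $\iota\colon\mathbb C\to B$, lifting the constant functions, such that $\sum\iota(c_j)x^j\in\mathcal E$ for every bounded sequence $(c_j)$ of complex numbers.*

*Proof.* Let $\Lambda\subset\mathbb Z[[y]]$ be the ring of series whose coefficients have polynomial growth. By Lemma 2.5, $\Lambda\subset\mathcal E$.

Ordinary evaluation at $1/2$ maps $\Lambda$ onto $\mathbb R$, by binary expansion. Its kernel is $(1-2y)\Lambda$. Indeed, if $G=\sum G_ky^k\in\Lambda$ vanishes at $1/2$, the coefficients of $G/(1-2y)$ are the integers
$$\sum_{k\le l}G_k2^{l-k}=-\sum_{k>l}G_k2^{l-k},$$
which have polynomial growth. Since $\mathrm{ev}_{1/2}$ kills $1-2y$, its restriction to $\Lambda$ factors through a ring homomorphism $\iota\colon\mathbb R\to B$ lifting the constants. Extend $\iota$ to $\mathbb C$ using the lift of $i$.

By $\mathbb Q(i)$-linearity, it suffices to treat sequences with $c_j\in[0,1]$. Write $c_j=\sum_k\eta_{jk}2^{-k}$ with $\eta_{jk}\in\{0,1\}$, and put
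$$F_j=\sum_k\eta_{jk}y^k\in\Lambda,\qquad F=\sum_jF_jx^j .$$
By Lemma 2.6, $F\in\mathcal E$.

By (c), the function $\sum c_jx^j$ has a lift $u\in\mathcal E\cap B[[x]]$. Then $F-u\equiv\varepsilon h$ modulo $(y-\frac12)\mathcal E$ for some $h\in\mathcal O(\Omega)$. Adding $\varepsilon h|_{y=1/2}$ to $u$, we may assume that $F\equiv u$ modulo $(y-\frac12)\mathcal E$. Write $u=\sum u_jx^j$.

The ideal $(y-\frac12)\mathcal E$ is stable under $\partial_x$. By (b), the elements $\partial_x^ju/j!-u_j$ and $\partial_x^jF/j!-F_j$ lie in $x\mathcal E$. Therefore
$$u_j=\mathrm{ev}_{1/2}(\partial_x^ju/j!)=\mathrm{ev}_{1/2}(\partial_x^jF/j!)=\mathrm{ev}_{1/2}(F_j)=\iota(c_j).\qquad∎$$

We next show that these scalars also compute the values of functions of $x$ at all points.

**Lemma 2.8.** *Let $p\in\Omega$, and let $f$ be a holomorphic function of one variable defined near $p_1$. There is a neighborhood $V=D\times D'\times T$ of $p$ on which $f(x)$ has a lift $u$ satisfying*
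$$u-\iota(f(\xi))\in(x-\iota(\xi))\,E(V)\qquad\text{for all }\xi\in D.\tag{2.1}$$

*Proof.* First let $f=\sum c_jx^j$ have bounded coefficients. For $\xi\in\Delta$, the series $g=(f-f(\xi))/(x-\xi)$ has coefficients $\sum_{k>j}c_k\xi^{k-j-1}$, which are also bounded. Apply $\iota$ coefficientwise to the identity $f-f(\xi)=(x-\xi)g$. Lemma 2.7 then gives (2.1) with $V=\Omega$ and $u=\sum\iota(c_j)x^j$.

In general, choose discs $D\ni p_1$ and $D'\ni p_2$ in $\Delta$, with centers $x_0,y_0\in\mathbb Q(i)$ and a common rational radius $r$, such that $f$ is holomorphic near $\overline D$. Repeat the whole construction on $V$ with the coordinates $(x-x_0)/r$ and $(y-y_0)/r$. This gives a homomorphism $\iota'\colon\mathbb C\to E(V)$ such that every function holomorphic near $\overline D$ has a lift satisfying (2.1) for $\iota'$. It remains to prove that $\iota'=\iota$ on $V$.

Write $\iota'-\iota=\varepsilon\delta$, where $\delta\colon\mathbb C\to\mathcal O(V)$ is a derivation. Let $\phi$ be an entire function. It has lifts $u,u'$ on $V$ satisfying (2.1) for $\iota,\iota'$ respectively, and $u'-u=\varepsilon h$ with $h\in\mathcal O(V)$. For $\xi\in D$, write
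$$u-\iota(\phi(\xi))=(x-\iota(\xi))c,\qquad u'-\iota'(\phi(\xi))=(x-\iota'(\xi))c'.$$
Both $c$ and $c'$ lift $(\phi(x)-\phi(\xi))/(x-\xi)$, so $c'-c=\varepsilon k$ for some $k\in\mathcal O(V)$. Subtracting gives
$$h-\delta(\phi(\xi))=(x-\xi)k-\delta(\xi)\bar c .$$
Evaluating at a point $q\in V$ with $q_1=\xi$, we obtain
$$h(q)=\delta(\phi(q_1))(q)-\phi'(q_1)\,\delta(q_1)(q).$$
The left side is locally bounded in $q$. By Lemma A.1, $\delta=0$. ∎

### 2.5. The proof of Proposition 2.2

Denote the coordinates $(x,y,t)$ by $z_1,\dots,z_n$, and their chosen lifts by $\hat z_1,\dots,\hat z_n$. For $p\in\Omega$, let $J_p\subset E_p$ be the ideal generated by the $\hat z_i-\iota(p_i)$. Every $a\in E_p$ satisfies
$$a\equiv\iota(\bar a(p))+\varepsilon\beta_a(p)\pmod{J_p}$$
for some $\beta_a(p)\in\mathbb C$, and this number is unique by Lemma 2.3.

Thus each section $a\in E(U)$, for $U\subset\Omega$ open, defines a function $\beta_a\colon U\to\mathbb C$. These functions satisfy
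$$\beta_{a+b}=\beta_a+\beta_b,\qquad\beta_{ab}=\bar a\beta_b+\beta_a\bar b,\qquad\beta_{\varepsilon h}=h .$$
If every $\beta_a$ is holomorphic, then $\bar a\mapsto a-\varepsilon\beta_a$ is a splitting on $\Omega$.

Fix $p\in U$ and $v\in\mathbb C^n$ with $v_1=1$, and consider the line $p+\mathbb Cv$. Put $f(x)=\bar a(p+(x-p_1)v)$, and choose a lift $u$ of $f$ as in Lemma 2.8. By (2.1), $\beta_u=0$ near $p$. For $i\ge2$ put
$$\ell_i=\hat z_i-\iota(p_i)-\iota(v_i)\big(\hat z_1-\iota(p_1)\big).$$
The functions $\bar\ell_i$ generate the ideal of the line, and $\bar a-f$ vanishes on the line. Hence, near $p$,
$$a=u+\sum_{i\ge2}\ell_ic_i+\varepsilon h$$
with $c_i\in E$ and $h$ holomorphic. Each $\ell_i$ belongs to $J_q$ for every point $q$ of the line. So $\beta_a=h$ on the line near $p$.

We have shown that $\beta_a$ is holomorphic along every line with direction $v$. The vectors with $v_1=1$ contain a basis of $\mathbb C^n$. By Hartogs' theorem on separate analyticity, $\beta_a$ is holomorphic. This proves Proposition 2.2, and with it Theorems 2.1 and 1.2. ∎

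## Appendix A. Derivations without linearity

**Lemma A.1.** *Let $U\subset\mathbb C^n$ be open and let $\delta\colon\mathbb C\to\mathcal O(U)$ be a derivation. Suppose that, for every entire function $f$ of one variable, the function*
$$p\longmapsto\delta(f(p_1))(p)-f'(p_1)\,\delta(p_1)(p)$$
*is locally bounded on $U$. Then $\delta=0$.*

*Proof.* Suppose $\delta(c)\ne0$. Choose points $p^k$ converging in $U$ such that $\delta(c)(p^k)\ne0$ and the first coordinates $\xi_k$ are distinct elements of $\mathbb Q(i)$.

Each $\delta_k=\delta(\cdot)(p^k)$ is a nonzero derivation of $\mathbb C$, and it kills $\mathbb Q(i)$. It is unbounded near $0$, because $\delta_k(Mc-r)=M\delta_k(c)$ for $M\in\mathbb N$ and $r\in\mathbb Q(i)$.

Put $Q_k(x)=\prod_{j<k}(x-\xi_j)$, so that $Q_k(\xi_k)\in\mathbb Q(i)^\times$. We can choose numbers $c_k$ inductively with
$$|c_k|\le\frac1{k!},\qquad\Big|\delta_k\Big(\sum_{j\le k}c_jQ_j(\xi_k)\Big)\Big|\ge k .$$
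The series $f=\sum c_kQ_k$ defines an entire function, and $|\delta_k(f(\xi_k))|\ge k$, while $\delta_k(\xi_k)=0$. This contradicts local boundedness. ∎

**Lemma A.2.** *Every derivation of the sheaf of rings $\mathcal O_X$ is a holomorphic vector field.*

*Proof.* Work in a chart $U$. After subtracting a vector field, we may assume that the derivation $\theta$ kills the coordinates. Let $\delta\colon\mathbb C\to\mathcal O(U)$ be its restriction to the constants. Near a point $p$, write $f=f(p)+\sum(z_i-p_i)g_i$, so that $g_i(p)=\partial_if(p)$. Applying $\theta$ and evaluating at $p$ gives
$$\theta(f)(p)=\delta(f(p))(p)-\sum_i\partial_if(p)\,\delta(p_i)(p).$$
Taking for $f$ the entire functions of $z_1$, Lemma A.1 gives $\delta=0$. The formula then gives $\theta=0$. ∎

**Lemma A.3.** *Let $\dim X\ge2$, let $Z\subset X$ be a smooth hypersurface, and let $j$ be the inclusion of its complement. Every derivation $D\colon\mathcal O\to j_*\mathcal O/\mathcal O$ satisfies $DF=\sum_i\partial_{z_i}F\cdot Dz_i$ in any local coordinates.*

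*Proof.* By the usual chain rule, it suffices to treat coordinates $(w,t)$ in which $Z=\{t=0\}$. Subtracting the right side, we may assume that $D$ kills these coordinates. We must show that $D=0$.

The section $DF$ is determined by its principal part $\sum_{k\ge0}r_k(F)\,t^{-k-1}$, whose coefficients $r_k(F)$ are holomorphic in $w$. On functions of $w$ alone, each $r_k$ is a derivation of $\mathcal O_Z$ killing the coordinates. Since $\dim Z>0$, it vanishes on them by Lemma A.2.

It follows that $D$ is linear over $\mathcal O_Z[t]$ and kills this ring. In particular $r_k(F)=r_0(t^kF)$. So it suffices to show that $r_0(F)$ vanishes at an arbitrary point of $Z$, which we take to be the origin.

Choose $c>0$ such that $F$ is holomorphic on $W\times\{|t|<3c\}$, where $W=\{|w_i|<2c\text{ for all }i\}$. On $W\times\{|t|<c\}$ define
$$G(w,t)=F\big(w,(1-w_1/c)\,t\big).$$
Expand $F$ in $t$. For every $N$, we see that $G$ is the sum of an element of $\mathcal O(W)[t]$ and a holomorphic multiple of $(w_1-c)^N$. Thus $r_0(G)\in\mathcal O(W)$ is divisible by every power of $w_1-c$, and so $r_0(G)=0$.

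Finally, $F-G$ is divisible by $w_1$. Hence $r_0(F)=r_0(F-G)$ vanishes at the origin. ∎
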